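# Final Motions of Minimum Acceleration Curves in Spheres and SO(3)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curves of least $L^p$ acceleration satisfy a differential equation, which defines Riemannian cubics when $p=2$ and is Noakes's necessary condition when $p=\infty$. For every $1<p\le\infty$, we classify the long-term behaviour of its solutions in spheres and in bi-invariant $SO(3)$. There are four types. In $S^2$, at every energy above an explicit critical value, the speed can rise and fall along arcs whose large lengths are prescribed arbitrarily, up to a bounded error. In particular, every type of past can be followed by every type of future. The same holds in $SO(3)$ and in higher spheres, apart from a discrete set of energies.

## 1. Introduction

Suppose an object whose configurations form a Riemannian manifold $M$ must be steered between given positions and velocities. The effort along a curve $x$ can be measured by the $L^p$ norm $J_p(x)$ of its covariant acceleration $\nabla_t x'$, where a prime means $d/dt$. Critical points of $J_2$ are the Riemannian cubics of [5], [14]. A necessary condition for minimising $J_\infty$ was found by Noakes [13]. We ask what the solutions of these equations look like.

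**Example 1.** For a point mass in Euclidean space $E^m$, the optimal acceleration is directed along an affine function $A+Bt$. The curve is found by quadrature, and its speed is eventually monotonic.

**Example 2.** For a spherically symmetric rigid body, $M$ is $SO(3)$ with a bi-invariant metric. When $p=\infty$, the angular velocity $V$ satisfies
$$V'=zW/\|W\|,\qquad W'=W\times V+C$$
with $z$ and $C$ constant [13]. Solutions with $C=0$ give null cubics, which are well understood [10], [12]. Two solutions with $C\neq0$ are computed in [13]. One looks nearly periodic, and the other seems to escape along a line. That paper ends by raising the questions of asymptotics and symmetry in $S^2$ and $SO(3)$.

We treat these questions for all $1<p\le\infty$ together. Theorem 1 gives the complete list of long-term behaviours. It includes *oscillatory* motion, where the speed is unbounded but keeps returning to moderate values. Our main result, Theorem 2, shows that this occurs, as part of a symbolic dynamics with infinitely many symbols. No small parameter or numerical computation is involved.

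## 2. Extremals

Fix $1<p\le\infty$. Set $\kappa:=1/(p-1)$, with $\kappa=0$ when $p=\infty$, and $U(r):=r^{\kappa+1}/(\kappa+1)$.

**Definition 1.** An *extremal* is a $C^1$ curve $x$, together with a field $X\not\equiv0$ along $x$, such that
$$L(X):=\nabla_t^2X+R(X,x')x'=0,\qquad \nabla_tx'=\|X\|^{\kappa-1}X\ \text{ where }X\ne0. \tag{1}$$

The zeros of $X$ are simple, because $L$ is linear. For $p<\infty$, (1) is the Euler–Lagrange equation of $J_p$, with geodesics left out. For $p=\infty$ it is the condition of [13, Theorem 1], with time scaled so that $z=1$.

Identify $so(3)$ isometrically with $(E^3,\times)$. Then the double cover of $SO(3)$ is the $3$-sphere of radius $2$, and we give all spheres this radius. Let $V,W$ be the left Lie reductions of $x',X$. As checked in §3, (1) becomes
$$V'=r^{\kappa-1}W,\qquad W'=P,\qquad P'=P\times V, \tag{2}$$
where $r:=\|W\|$. Write $\rho:=\|V\|$ for the speed. The following are constant:
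$$C:=P-W\times V,\qquad a:=U(r)-\langle P,V\rangle,\qquad b:=\|P\|,\qquad c:=\|C\|.$$
We call $a$ the *energy*. When $a>0$, define $r_0$ by $U(r_0)=a$.

By Lemma 2 below, (2) also describes the extremals in every sphere, and those in $S^2$ are exactly the ones with $b=c$.

**Theorem 1.** *Every extremal in $SO(3)$ or a sphere extends to $\mathbb R$. As $t\to+\infty$ it has exactly one of the following types, where $n_\infty$ denotes a unit vector.*

- *Hyperbolic: $r/t\to s_\infty>0$, $\ \rho\sim s_\infty^\kappa t^{\kappa+1}/(\kappa+1)$, and $V=\rho\, n_\infty+O(1/t)$.*
- *Parabolic: $r=r_0+O(t^{-2})$ and, for some $t_0$,*
$$V=r_0^\kappa(t-t_0)\,n_\infty+r_0^{-1}\,n_\infty\times C+O(1/t).$$
- *Bounded: $r$ and $\rho$ are bounded.*
- *Oscillatory: $r$ is bounded and $\liminf\rho<\limsup\rho=\infty$.*

*In the first two cases $x(t)$ is within $O(1/t)$ of a fixed closed geodesic. If $a\le0$ the extremal is hyperbolic. Reversing time gives the classification as $t\to-\infty$.*

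An *excursion* is an arc of $x$ between consecutive local minima of the speed. For $b,c>0$ set
$$a_*:=\frac{\kappa+2}{\kappa+1}\,(bc)^{(\kappa+1)/(\kappa+2)}.$$
This is $2\sqrt{bc}$ when $p=\infty$, and $\frac32(bc)^{2/3}$ for cubics. It is the energy of the only equilibrium of (2) modulo rotations (§10).

**Theorem 2.** *Let $b,c>0$. There is a set $\mathcal E\subset(a_*,\infty)$, empty when $b=c$, and finite in $[a_*+\delta,\infty)$ for every $\delta>0$, such that for each $a>a_*$ outside $\mathcal E$ there are constants $\ell_*,K$ with the following property.*

*Let $I$ be any nonempty interval of integers, finite or infinite, and choose any numbers $\ell_k\ge\ell_*$ for $k\in I$. Then some extremal with constants $a,b,c$ has its excursions indexed in order by $I$, and the $k$th has length in $[\ell_k,\ell_k+K]$. Moreover,*

- *at each finite end of $I$, the extremal can be prescribed to be either hyperbolic or parabolic;*
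- *if $I=\mathbb Z$ and $(\ell_k)$ is periodic, it can be chosen so that $x(t+T)=\Phi(x(t))$ for some $T>0$ and some isometry $\Phi$.*

The *reduced level* is the set of $(V,W,P)$ with given $a,b,c$, modulo simultaneous rotations.

**Corollary 1.** *For $a,b,c$ as in Theorem 2, all sixteen combinations of past and future types occur. The flow on the reduced level has a compact invariant set of positive topological entropy. A continuous first integral on the reduced level is constant if it is real analytic wherever $W\neq0$ and $V,W,P$ are not collinear.*

**Corollary 2.** *A Riemannian symmetric space contains an extremal with $\liminf_{t\to\infty}\|x'\|<\limsup_{t\to\infty}\|x'\|=\infty$ if and only if some sectional curvature is positive.*

For $p=2$, Noakes [11] studied growth rates and proved the existence of asymptotic axes under additional hypotheses. Theorem 1 overlaps with that work. Balseiro, Stuchi, Cabrera and Koiller [3] reduced cubics in $S^2$ to two degrees of freedom, and found numerical evidence of both irregular motion and invariant tori. We know of no earlier construction of oscillatory extremals, for any $p$.

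The names of the types come from Chazy's classification for the three-body problem [4]. The outline of the proof of Theorem 2 is that of Alekseev [2] and Moser [9] for Sitnikov's problem: a return map twists infinitely near two curves of parabolic orbits. The difficulty in such arguments is to prove that the curves cross, and this is usually done by perturbation. Here two monotonic quantities do it directly.

In §3 we deal with zeros of $X$, and in §4 we derive scalar equations. The monotonic quantities appear in §5, where Theorem 1 is proved. The return map and the parabolic curves are constructed in §6 and §7. They are shown to cross in §8, and §9 proves Theorem 2. In §10 bounded extremals in $SO(3)$ are shown to have positive measure, and §11 treats symmetric spaces.

## 3. Local Properties

When $\kappa<1$, equation (1) is not Lipschitz at $X=0$. Such singularities are studied for general time-optimal problems in [1]. In our case a short argument is enough.

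**Lemma 1.** *In any $M$, initial values of $x,x',X,\nabla_tX$, with the last two not both zero, determine a unique local extremal. In $SO(3)$, (1) is equivalent to (2), which defines a complete continuous flow on $\{(W,P)\neq0\}$.*

**Proof:** In a parallel frame along $x$ we have $X'=Z$, and the only nonsmooth term in (1) is $\|X\|^{\kappa-1}X$. If $X(0)=0$, substitute $X=t\bar Z$, where $\bar Z(t)$ is the mean of $Z$ between $0$ and $t$. The term becomes $\operatorname{sign}(t)|t|^\kappa\|\bar Z\|^{\kappa-1}\bar Z$. This is Lipschitz in $Z$, in the supremum norm, near the nonzero constant $Z(0)$. So Picard iteration applies.

In $SO(3)$ the reductions of $\nabla_tX$ and $R(X,x')x'$ are $W'+\frac12V\times W$ and $-\frac14V\times(V\times W)$. So $L(X)$ reduces to $W''+V\times W'+\frac12V'\times W$. Since $V'$ is parallel to $W$, we obtain (2).

Because $\|P\|$ is constant, solutions are Lipschitz on bounded intervals, locally uniformly in the initial data. So they extend to $\mathbb R$. If initial data converge, a subsequential limit of the solutions satisfies the last two equations of (2), and its $W$ has isolated zeros. By dominated convergence it satisfies the first equation too. Uniqueness now gives continuity. ∎

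**Lemma 2.** *An extremal in a sphere lies in a great sphere of dimension at most $3$. An extremal in $S^3$ lies in a great $2$-sphere if and only if $b=c$.*

**Proof:** Extremals of a totally geodesic submanifold are extremals of $M$. So, by uniqueness, $x$ stays in the great sphere tangent to the initial values of $x',X,\nabla_tX$. In $S^3$ these reduce to $V$, $W$, $(P+C)/2$. They are linearly dependent exactly when $\langle P+C,W\times V\rangle=b^2-c^2$ vanishes. ∎

The next result is not needed for the theorems. It shows that the curves they describe for $p=\infty$ really are locally optimal, even at zeros of $X$.

**Proposition 1.** *Let $p=\infty$, let $x$ be an extremal in any $M$, and fix $t_*$. On every sufficiently short interval $[t_0,t_1]\ni t_*$, $x$ is the unique minimiser of $J_\infty$ for its end positions and velocities.*

**Proof:** Using a chart and an orthonormal frame field near $x(t_*)$, write position and velocity as $\xi\in\mathbb R^{2m}$. Then $\xi'=F(\xi)+Bv$, where $v$ is the covariant acceleration and $B$ is constant.

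A variation of $\xi$ corresponds to a pair $(Z,\nabla_tZ)$. Let $\mu$ be the covector taking it to $\langle X,\nabla_tZ\rangle-\langle\nabla_tX,Z\rangle$. The derivative of this expression is $\langle X,L(Z)\rangle$. For variations with the components of $v$ fixed, $L(Z)$ is orthogonal to $v$, hence to $X$. Therefore $\mu'=-\mu\,dF$. Also $\mu B=\langle X,\cdot\rangle$.

Let $\xi+\delta$ have the same end values and acceleration $v+\eta$, with $\|v+\eta\|\le1$. It stays near $\xi(t_*)$, and $\langle X,\eta\rangle\le-\frac12\|X\|\|\eta\|^2$. Integrating $(\mu\delta)'=\langle X,\eta\rangle+O(\|\delta\|^2)$ gives
$$D:=\int_{t_0}^{t_1}\|X\|\|\eta\|^2\le K_1\int_{t_0}^{t_1}\|\delta\|^2 .$$
Now $\|X(t)\|\ge|t-t_*|/K_2$. For $t<t_*$, the Gronwall and Cauchy–Schwarz inequalities give
$$\|\delta(t)\|^2\le K_3D\int_{t_0}^t\frac{d\tau}{t_*-\tau}.$$
For $t>t_*$ there is a similar bound, starting from $t_1$. Integrating these, $D\le K_1K_3(t_1-t_0)D$, with constants independent of the interval. So $\eta=0$ on short intervals. ∎

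## 4. Scalar Equations

Put
$$j:=\langle V,W\rangle,\qquad Y(r):=r\,(U(r)-a),\qquad Y_r:=\frac{dY}{dr}=(\kappa+2)U-a.$$
The function $Y$ is strictly convex, with $Y(0)=0$. Wherever they make sense, let $e:=W/r$ and $n:=V/\rho$, and let $\psi$ be the angle between them. By (2), $j$ is $C^1$ and
$$j'=Y_r,\qquad \rho'=r^\kappa\cos\psi,\qquad \|n'\|=\frac{r^\kappa\sin\psi}{\rho}, \tag{3}$$
$$r\rho\cos\psi=j,\qquad r\rho\sin\psi=\|P-C\|\le b+c. \tag{4}$$
For $r>0$ define
$$u:=j/r,\qquad s:=\langle P,e\rangle=\langle C,e\rangle,\qquad g:=\langle P,C\rangle-s^2,\qquad h:=\langle P\times C,e\rangle .$$
Considering the components of $P$ and $C$ orthogonal to $e$, we have
$$g^2+h^2=A^2,\qquad A:=\sqrt{(b^2-s^2)(c^2-s^2)}\le bc .$$
When $A>0$, write $g=A\cos\theta$ and $h=A\sin\theta$.

**Lemma 3.** *For $r>0$, the numbers $r,u,s,g,h$ determine a point of the reduced level, and*
$$js=Y+h. \tag{5}$$
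*With $\Delta:=b^2+c^2-2s^2$,*
$$r'=s,\quad u'=r^\kappa-\frac h{r^2},\quad s'=\frac gr,\quad h'=ug,\quad g'=-uh-\frac{s\Delta}r,\quad \theta'=u+\frac{hs\Delta}{rA^2}. \tag{6}$$

**Proof:** The numbers $s,g,h$ determine $e,P,C$ up to rotation, and
$$V=ue+(P-C)\times e/r .$$
Hence $\langle C,V\rangle=\langle P,V\rangle=us-h/r$, which is (5). The equations for $r,u,s$ follow from (2) and $e'=(P-se)/r$. Next,
$$(rh)'=\langle(P\times V)\times C,W\rangle=ru\langle P,C\rangle-rs\langle C,V\rangle=rug+sh,$$
$$\langle P,C\rangle'=\langle V,C\times P\rangle=-uh-s\|P-C\|^2/r .$$
Since $\|P-C\|^2=\Delta-2g$, these give $h'$ and $g'$, and then $\theta'$. ∎

System (2) is reversed by the involution $\iota(V,W,P):=(-V,W,-P)$, which changes the signs of $u,s$ and fixes $r,g,h$. It also has the scaling symmetry
$$(V,W,P)(t)\mapsto(\tau^\kappa V,\ \tau^2W,\ \tau^{\kappa+2}P)(\tau^\kappa t),\qquad\tau>0, \tag{7}$$
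which multiplies $a$ by $\tau^{2\kappa+2}$, and $b,c$ by $\tau^{\kappa+2}$.

## 5. Escape

Call a solution *outgoing* when $j>0$ and $j'>0$. For outgoing solutions set
$$\underline q:=\frac{Y-bc}{j},\qquad \overline q:=\frac{Y+bc}{j}.$$

**Lemma 4.** *While a solution is outgoing, $\underline q\le s\le\overline q$, with $\underline q$ nondecreasing and $\overline q$ nonincreasing. Consequently:*

1. *If $j>0$ and $Y>bc$ at some time, the solution is outgoing ever after, and is hyperbolic.*
2. *If it is outgoing with $Y<-bc$ at some time, it does not remain outgoing for ever.*

**Proof:** The inequalities follow from (5) and $|h|\le bc$. Since $Y'=Y_rs=j's$, equation (5) also gives
$$\underline q'=\frac{j'\,(h+bc)}{j^2}\ge0,\qquad \overline q'=\frac{j'\,(h-bc)}{j^2}\le0. \tag{8}$$
In case 2, $r'=s$ stays below a negative constant while the solution is outgoing, and this cannot last.

In case 1, convexity gives $j'=Y_r>0$, and $s\ge\underline q>0$. So $r$ and $j$ keep increasing, and $j\to\infty$. Then $\overline q-\underline q\to0$, and $s$ tends to some $s_\infty>0$. By (3), $j\sim s_\infty^{\kappa+1}t^{\kappa+2}/(\kappa+1)$. By (4), $\psi=O(1/j)$ and $\rho\sim j/r$. So $\|n'\|=O(t^{-\kappa-3})$, and $n$ has a limit $n_\infty$ with $\rho(n-n_\infty)=O(1/t)$. ∎

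**Lemma 5.** *If $r$ is bounded and $j\to+\infty$, then $U(r(t))-a=O\big(\sup_{\tau\ge t}j(\tau)^{-2}\big)$.*

**Proof:** By (4), $\rho\to\infty$ and $\psi=O(1/j)$. Set $w:=j/\rho=r\cos\psi$. By (3),
$$\rho w'=U(r)-a+r^{\kappa+1}\sin^2\psi. \tag{9}$$
Let $G:=(U(w)-a)/\rho$, and use $\rho$ as the independent variable. Then
$$\rho^2\frac{dG}{d\rho}=(\cos\psi)^{\kappa-1}\big(U(r)-a+r^{\kappa+1}\sin^2\psi\big)-\big(U(w)-a\big)=O(\psi^2).$$
Since $G\to0$, integration to infinity gives the bound for $U(w)-a$. Finally $U(r)-U(w)=O(\psi^2)$. ∎

**Proof of Theorem 1:** If $r$ is unbounded, then $Y>bc$ and $s>0$ at some time. There $j>0$ by (5), so the extremal is hyperbolic by Lemma 4. From now on let $r$ be bounded.

Suppose $a\le0$. Then $j$ is strictly increasing. If $j$ stayed negative, then $\int^\infty U(r)\,dt<\infty$, so $W\to0$. Also $\rho$ would be nonincreasing, so $W''$ would be bounded and $W'\to0$. Then $b=0$ and $W\equiv0$, which is excluded. So eventually $j>0$, and $w$ is positive and increasing by (9). Thus $r\geq w$ is bounded away from zero, and $j\to\infty$. This contradicts Lemma 5. Hence $a>0$.

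It remains to show that $\rho\to\infty$ forces the parabolic type. Fix $m>0$. At late times, $|j|\le m$ implies that $r\le(m+b+c)/\rho$ is small, so that $j'\le-a/2$. If $j\le m$ at such a time, then $j$ becomes and stays negative, contradicting $\rho\to\infty$. So $j\to+\infty$.

By Lemma 5, $r\to r_0$. So $j$ grows linearly, $\psi=O(1/t)$, and $r=r_0+O(t^{-2})$. By (3),
$$\rho=r_0^\kappa(t-t_0)+O(1/t),\qquad n=n_\infty+O(1/t).$$
Moreover
$$n'=r^{\kappa-1}\rho^{-2}\,n\times(P-C)=-r^{\kappa-1}\big(\rho^{-3}P'+\rho^{-2}\,n\times C\big).$$
Integrate from $t$ to $\infty$. The first term contributes $O(t^{-2})$, by parts, since $P$ and $r'$ are bounded. So $n=n_\infty+n_\infty\times C/(r_0\rho)+O(t^{-2})$, as required.

Finally, lift a hyperbolic or parabolic extremal to $S^3\subset E^4$. The bivector $x\wedge x'/\rho$ represents its tangent great circle, and has derivative of norm $2\|n'\|=O(t^{-2})$. So this circle converges at rate $O(1/t)$. ∎

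**Example 3.** The condition $Y>bc$ reads $\|W\|\langle C,V\rangle>bc$, and in this form it does not depend on $z$. For the escaping solution of Example 2, $bc\approx54$, while the value of $V(5)$ reported in [13] makes the left side about $86$. From $|r'|\le c$ one checks that $j$ increases on $[0,5]$ from $j(0)=9$. Granting that numerical value, the solution is hyperbolic.

## 6. A Surface of Section

In §§6–9 assume $b,c>0$ and $a>a_*$. The minimum of $Y$ is at the point $r_c$ where $(\kappa+2)U(r_c)=a$. The assumption $a>a_*$ says exactly that
$$Y(r_c)=-r_c^{\kappa+2}<-bc. \tag{10}$$

**Lemma 6.** *The zeros of $j$ and of $j'$ are simple, and the signs of $(j,j')$ follow the cyclic order*
$$(+,+),\quad(+,-),\quad(-,-),\quad(-,+).$$
*Only the outgoing phase $(+,+)$ can last for all future time, and then $j\to\infty$.*

**Proof:** If $j'=0$ then $r=r_c$, and $js<0$ by (5) and (10). So $j\ne0$ and $jj''<0$. This proves the first assertion.

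Suppose $j$ is monotonic and bounded for large $t$. Then $\int^\infty|Y_r|\,dt<\infty$. As $r$ is Lipschitz, $r\to r_c$. By (5), $js$ is eventually below a negative constant. So $s=r'$ is bounded away from zero, which is absurd. But $j$ would be bounded in any endless phase other than $(+,+)$. For $(-,-)$, this is because $r<r_c$ and $\rho$ decreases. ∎

Local minima of the speed therefore occur exactly on the subset $\Sigma:=\{j=0,\ r>r_c\}$ of the reduced level. By Lemma 6 and reversibility, every orbit meets $\Sigma$. On $\Sigma$, equation (5) determines $r$ from $h$, so
$$\Sigma\cong\{(s,g,h):\ g^2+h^2=A^2,\ |s|\le\min(b,c)\}.$$
This is a topological $2$-sphere, analytic except at its poles when $b=c$. The involution $\iota$ acts on it by $s\mapsto-s$.

Each point of $\Sigma$ begins an outgoing phase. Partition $\Sigma$ into

- $D_+$, where this phase ends;
- $H_+$, where $Y>bc$ at some time during it;
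- the remainder $\Gamma_+$.

The sets $D_+$ and $H_+$ are open. By Lemma 4 they are disjoint, and orbits from $H_+$ are hyperbolic. Orbits from $\Gamma_+$ have $|Y|\le bc$ by Lemma 4, and $j\to\infty$, so they are parabolic.

Let $D_-,H_-,\Gamma_-$ be the images of these sets under $\iota$. They describe the past in the same way. By Lemmas 1 and 6, first return to $\Sigma$ is a homeomorphism
$$f:D_+\to D_-,\qquad f^{-1}=\iota f\iota,$$
with continuous return time. The arc from $\xi$ to $f(\xi)$ is one excursion. It may pass through $W=0$, so we shall not differentiate $f$.

## 7. Parabolic Extremals

The next lemma is a stable manifold theorem of McGehee's kind [8]. We give a proof, since analytic dependence on parameters is needed.

**Lemma 7.** *The set $\Gamma_+$ is an analytic Jordan curve, whose complement has components $H_+$ and $D_+$. An annular neighbourhood $\mathcal A_+$ of it has analytic coordinates $(\theta_+,d_+)$, with $\theta_+\in\mathbb R/2\pi\mathbb Z$, in which $H_+,\Gamma_+,D_+$ are given by $d_+>0$, $d_+=0$, $d_+<0$. For fixed $a$, these coordinates can locally be chosen analytic in $(b,c)$ as well.*

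**Proof:** Choose $y_0$ with $bc<y_0<r_c^{\kappa+2}$. In the outgoing phase put $y:=Y(r)$, which determines $r$ analytically, and put $\chi:=j^{-2}$.

For $|y|\le y_0$ and $\chi$ small, $s^2=\chi(y+h)^2$ is small. So $h=A\sin\theta$ determines $h$ as an analytic function of $\chi,y,\theta,b,c$, including at $\chi=0$. Thus $\chi,y,\theta$ are coordinates. By (6), $\theta'=(j/r)(1+O(\chi))$, and so
$$\frac{d\chi}{d\theta}=-2rY_r\,\chi^2(1+O(\chi)),\qquad \frac{dy}{d\theta}=rY_r\,\chi\,\big(y+bc\sin\theta+O(\chi)\big),$$
with analytic right sides. Integrating from $\theta_0$ to $\theta_0+2\pi$ gives an analytic map
$$\tilde\chi=\chi-2\lambda\chi^2+O(\chi^3),\qquad \tilde y=y+\lambda\chi y+\gamma\chi^2+O(\chi^3).$$
Here $\lambda=\lambda(y):=2\pi rY_r>0$, and $\gamma$ depends on $y$ and the parameters $\theta_0,b,c$. Let $\lambda_0,\gamma_0$ be their values at $y=0$, and put $\eta:=y+\gamma_0\chi/(3\lambda_0)$. Then
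$$\tilde\eta=\eta+\lambda\chi\eta+(\gamma-\gamma_0\lambda/\lambda_0)\chi^2+O(\chi^3)=\eta\big(1+\lambda\chi+O(\chi^2)\big)+O(\chi^3). \tag{11}$$

Fix a large $N$, and iterate from $\chi_0=1/N$. Suppose a real orbit remains in $|y|\le bc$. Then $\chi_k$ decreases to $0$ and $\sum\chi_k=\infty$. If ever $|\eta_k|>\chi_k$, then (11) gives $|\eta_{k+1}|\ge(1+\delta\chi_k)|\eta_k|$ for a fixed $\delta>0$. This persists, and forces $|\eta_k|\to\infty$. So $\nu:=\eta/\chi$ satisfies $|\nu_k|\le1$ for all $k$.

For complex $|\nu|\le2$ and small $\chi$, our formulae give
$$\tilde\chi^{-1}=\chi^{-1}+2\lambda_0+\chi\,\alpha(\chi,\nu),\qquad \tilde\nu\tilde\chi^{3/2}=\nu\chi^{3/2}+\chi^{7/2}\beta(\chi,\nu),$$
where $\alpha,\beta$ are bounded and holomorphic, also in the parameters. Write $N_k:=1/\chi_k$ and $\hat N_k:=N+2\lambda_0k$. Orbits with all $|\nu_k|\le1$ are then the solutions of
$$N_k=\hat N_k+\sum_{i<k}\frac{\alpha(\chi_i,\nu_i)}{N_i},\qquad \nu_k=-N_k^{3/2}\sum_{i\ge k}\frac{\beta(\chi_i,\nu_i)}{N_i^{7/2}} \tag{12}$$
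with $|N_k-\hat N_k|\le\hat N_k/2$ and $|\nu_k|\le1$.

Give this set of complex sequences the metric of the norm $\sup_k(|N_k|/\hat N_k+|\nu_k|)$. Uniformly in $k$,
$$\hat N_k^{-1}\sum_{i<k}\hat N_i^{-1}=O(1/N),\qquad \hat N_k^{3/2}\sum_{i\ge k}\hat N_i^{-7/2}=O(1/N).$$
So the right side of (12) maps the set into itself, with Lipschitz constant $O(1/N)$. Its unique fixed point is holomorphic in the parameters, and real when they are real. The corresponding solution is outgoing for ever, with $y\to0$. Write its initial value as $y=\Psi(\theta_0)=O(1/N)$.

Now consider the annulus $\Pi:=\{j=\sqrt N,\ r>r_c,\ |y|<y_0\}$. Following orbits back to $\Sigma$ embeds $\Pi$ analytically, because $j'>0$ and $r>r_c$ on the way. Let $\mathcal A_+$ be the image, with coordinates $\theta_+:=\theta$ and $d_+:=y-\Psi(\theta)$ carried over from $\Pi$. We have shown that $\Gamma_+=\{d_+=0\}$.

The connected set $\{d_+>0\}$ avoids $\Gamma_+$ and contains points with $y>bc$, so it lies in $H_+$. Likewise $\{d_+<0\}\subset D_+$, by Lemma 4. The Jordan curve theorem completes the proof. ∎

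On $\mathcal A_-:=\iota\mathcal A_+$ we use the coordinates $\theta_-:=\theta_+\circ\iota$ and $d_-:=d_+\circ\iota$.

## 8. Crossing of the Parabolic Curves

For fixed $b,c$, define $\mathcal E$ to be the set of $a>a_*$ for which $\Gamma_+=\Gamma_-$.

**Lemma 8.** *The sets $H_+\cap H_-$ and $D_+\cap D_-$ are nonempty. If $a\notin\mathcal E$, then $\Gamma_-$ meets both $H_+$ and $D_+$.*

**Proof:** Consider the two points of $\Sigma$ with $s=g=0$ and $h=\pm bc$. Both are fixed by $\iota$. Starting from either at $t=0$, $h$ is not constant on any interval $(0,\delta)$. Otherwise $s$ and $g$ would vanish there, whereas (6) would give $g'=-uh\neq0$.

At the point with $h=-bc$ we have $Y=bc$, $Y'=0$ and $j'>0$. So $\underline q\to0$ as $t\downarrow0$. By (8), $\underline q>0$ for small $t>0$, and the point lies in $H_+$. At the point with $h=bc$ we find in the same way that $\overline q<0$ for small $t>0$. This point lies in $D_+$, by Lemma 4. Applying $\iota$ proves the first assertion.

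Suppose $\Gamma_-$ misses $H_+$. Since $H_+$ is connected and meets $H_-$, we have $H_+\subset H_-$. Applying $\iota$ gives equality, so $\Gamma_+=\Gamma_-$. The argument for $D_+$ is the same. ∎

**Lemma 9.** *If $b=c$ then $\mathcal E$ is empty. In general $\mathcal E$ is bounded and has no accumulation point in $(a_*,\infty)$.*

**Proof:** Let $\xi_\pm$ be the poles $s=\pm\min(b,c)$ of $\Sigma$, where $r=r_0$. They are interchanged by $\iota$. If $\Gamma_+=\Gamma_-$ then $H_+=H_-$, by Lemma 8. So $a\notin\mathcal E$ whenever
$$\xi_+\in H_+\quad\text{and}\quad\xi_-\in D_+. \tag{13}$$
When $b=c$, the poles have $V=0$ and $P=C=\pm be$. Their solutions are collinear, with $W=(r_0\pm bt)e(0)$. So (13) holds.

For the general case, fix $a$ and replace $(b,c)$ by $(\varepsilon b,\varepsilon c)$, where $\varepsilon$ ranges over the interval $(0,\varepsilon_*)$ allowed by (10). By (7) this is equivalent to varying $a$ over $(a_*,\infty)$, with small $\varepsilon$ corresponding to large $a$.

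For small $\varepsilon$, start at either pole. On $[0,1]$ we have $r=r_0+O(\varepsilon)$ and $s'=O(\varepsilon^2)$. So the solution is outgoing on $(0,1]$, and $j(1)$ is bounded away from zero. Both $\underline q(1)$ and $\overline q(1)$ equal $\pm\varepsilon\min(b,c)+O(\varepsilon^2)$, with the sign of the pole. By Lemma 4, (13) holds.

By Lemma 7, the set of $\varepsilon$ with $\Gamma_+=\Gamma_-$ is closed. Near each of its points it is the zero set of the analytic function
$$\varepsilon\mapsto\int_{\Gamma_+}d_-^2\,d\theta_+ .$$
Its accumulation points therefore form an open and closed subset of $(0,\varepsilon_*)$. This subset omits all small $\varepsilon$, so it is empty. ∎

## 9. Proof of Theorem 2

For $\xi\in D_+$, let $\Lambda(\xi)$ be the length of the excursion starting at $\xi$. The function $\Lambda$ is continuous. Orbits from $\Gamma_+$ remain outgoing and have infinite length, so $\Lambda(\xi)\to\infty$ exactly when $\xi$ approaches $\Gamma_+$. Since $\Lambda(\iota f\xi)=\Lambda(\xi)$, $f(\xi)$ then approaches $\Gamma_-$.

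**Lemma 10.** *Let $N$ in §7 be sufficiently large. For some $\ell^*$ there is a bounded continuous real function $\Theta$ on $\{\Lambda\ge\ell^*\}$ such that*
$$\theta_-(f(\xi))=-\theta_+(\xi)-\Lambda(\xi)+\Theta(\xi)\pmod{2\pi}.$$

**Proof:** A long excursion crosses $\Pi$, and later $\iota\Pi$. Its initial and final arcs have bounded length, so we consider the arc between these crossings.

On any excursion $Y\le bc$, by Lemma 4 and its reversal, so $r$ is uniformly bounded. The speed increases and then decreases. So on our arc $\rho$ is at least a fixed multiple of $\sqrt N$. Set
$$\sigma:=\langle P,n\rangle=\langle C,n\rangle=\frac{U(r)-a}\rho,\qquad \zeta:=\langle P,C\rangle-\sigma^2+i\langle P\times C,n\rangle .$$
Then $\sigma=O(1/\rho)$, and $|\zeta|^2=(b^2-\sigma^2)(c^2-\sigma^2)$ is bounded away from zero. The component of $P\times C$ orthogonal to $n$ is $\sigma(C-P)\times n$. Using $P'=\rho P\times n$, we find
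$$\zeta'=i\rho\zeta-2\sigma\langle C,n'\rangle+i\sigma\langle(C-P)\times n,n'\rangle .$$
By (3), $(\arg\zeta)'=\rho+O(r^\kappa/\rho^2)$.

The error has uniformly bounded integral. Where $|\cos\psi|\ge\frac12$ we have $r^\kappa\le2|\rho'|$, and $\int|\rho'|\rho^{-2}\,dt$ is bounded. Where $|\cos\psi|<\frac12$, (4) gives $r\rho\le2(b+c)$ and $|j|\le b+c$. There $r$ is small, so $j'\le-a/2$. These times all lie in the single interval on which $j$ decreases, so they have measure at most $4(b+c)/a$.

Hence $\arg\zeta$ increases along the arc by $\Lambda(\xi)+O(1)$, and the increase depends continuously on $\xi$. On $\Pi$, $n$ is close to $e$, so $\zeta/(g+ih)$ is close to $1$. Also $\zeta\circ\iota=\bar\zeta$. So the initial and final values of $\arg\zeta$ are $\theta_+(\xi)$ and $-\theta_-(f(\xi))$ modulo $2\pi$, up to small continuous errors. ∎

We now use the method of stretching along paths, due to Papini and Zanolin [15]. It needs neither differentiability nor transversality.

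Let $a\notin\mathcal E$. By Lemma 8, some arc $\theta_1\le\theta_-\le\theta_2$ of $\Gamma_-$ lies in $\mathcal A_+$ and joins a point of $D_+$ to a point of $H_+$. For small $\delta>0$ the rectangle
$$Q:=\{\theta_1\le\theta_-\le\theta_2,\ |d_-|\le\delta\}$$
lies in $\mathcal A_+$. One of its sides $\theta_-=\theta_i$ lies in $D_+$, and the other lies in $H_+$. A *crossing* is a path in $Q$ joining these sides.

Choose a continuous real branch of $\theta_+$ on $Q$, and set
$$K:=4\pi+2\sup_Q|\theta_+|+2\sup|\Theta|.$$
Choose $\ell_*\ge\ell^*$ greater than $\Lambda$ on the side in $D_+$, and so large that $\Lambda(\xi)\ge\ell_*$ implies $|d_-(f(\xi))|<\delta$. For $\ell\ge\ell_*$ define the compact set
$$Q_\ell:=\{\xi\in Q\cap D_+:\ \ell\le\Lambda(\xi)\le\ell+K\}.$$

*Every crossing has a subpath in $Q_\ell$ which $f$ maps to a crossing.* To see this, follow the crossing from the side in $D_+$. As it first approaches $\Gamma_+$, $\Lambda$ tends to infinity. So along some subpath in $Q_\ell$, $\Lambda$ goes from $\ell$ to $\ell+K$. The image stays in $|d_-|<\delta$, and by Lemma 10 its angle $\theta_-$ changes by at least $4\pi$. So the image contains a crossing.

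Let $I=\{1,\dots,m\}$. By induction, every crossing has a subpath on which
$$f^{k-1}(\xi)\in Q_{\ell_k}\qquad(k\in I), \tag{14}$$
and whose image under $f^m$ is a crossing. For a hyperbolic past, start with the crossing $d_-=\delta$. For a parabolic past, start with $d_-=0$. The final crossing meets both the side in $H_+$ and $Q\cap\Gamma_+$, giving either future.

All these requirements define compact sets. So the case of infinite $I$ follows from the finite intersection property.

Let $(\ell_k)$ have period $m$. Let $Z$ be the compact set of $\xi$ which satisfy (14) for $1\le k\le m$, with $f^m(\xi)\in Q$ and $\theta_-(f^m(\xi))=\theta_-(\xi)$. By the intermediate value theorem, $Z$ meets every crossing. A compact subset of a rectangle which meets every path between two opposite sides contains a continuum joining the other two sides (see [15]). On this continuum $d_-\circ f^m-d_-$ has a zero, which is a fixed point of $f^m$.

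For this solution, $(V,W,P)$ is periodic up to a fixed rotation. So $x(t+T)=k_1x(t)k_2$ for constant group elements $k_1,k_2$. The corresponding isometry of $S^3$ preserves the great sphere spanned by $x$. Together with Lemma 9, this proves Theorem 2. ∎

**Proof of Corollary 1:** The speed is bounded on $\Sigma$, and on excursions of bounded length. Long excursions start near $\Gamma_+$, so their greatest speed tends to infinity with their length. At an infinite end of $I$, bounded $\ell_k$ therefore give the bounded type, and unbounded $\ell_k$ give the oscillatory type. So all sixteen combinations occur.

Choose disjoint sets $Q_\ell$ and $Q_{\tilde\ell}$. The points whose full $f$-orbits stay in their union form a compact invariant set, which has the full $2$-shift as a factor. Return times on this set are bounded, so the flow has positive topological entropy.

For the last assertion we follow Moser [9]. Let $F$ be such an integral. By Lemma 10, a path in $D_+$ tending to a point $\xi\in\Gamma_+$ is mapped by $f$ to a spiral. The spiral meets each segment $\theta_-=\text{const}$ in a sequence of points with $d_-\uparrow0$. So $F\equiv F(\xi)$ on $\Gamma_-$.

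By Lemma 8 the path can be chosen inside $\Gamma_-$. Then $F$ is constant on the spiral. By analyticity it is constant on each segment, and so on $\Sigma$. Since every orbit meets $\Sigma$, $F$ is constant. ∎

## 10. Bounded Extremals

Hyperbolic extremals form an open set, by Lemma 4. Nearly periodic behaviour like that in Example 2 also has positive measure.

We use a theorem of Rüssmann ([16], see also [6]). For a real analytic Hamiltonian with two degrees of freedom, every neighbourhood of an elliptic equilibrium with Diophantine frequency ratio contains a set of quasi-periodic invariant tori of positive measure.

**Proposition 2.** *A set of initial data $(V,W,P)$ of positive Lebesgue measure gives extremals in $SO(3)$ which are bounded in both directions and have quasi-periodic speed.*

**Proof:** Fix $b,c>0$. Where $A>0$, equations (6) are Hamiltonian, with conjugate pairs $(u,r)$, $(s,\theta)$ and Hamiltonian
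$$a=U(r)-us+\frac{A\sin\theta}r .$$
The only equilibrium is $u=s=0$, $\theta=\pi/2$, $r^{\kappa+2}=bc$, and there $a=a_*$. The linearised equations are
$$\delta r'=s,\qquad u'=\frac{(\kappa+2)bc}{r^3}\,\delta r,\qquad s'=-\frac{bc}r\,\delta\theta,\qquad \delta\theta'=u+\frac{b^2+c^2}{bc\,r}\,s .$$
So the eigenvalues $i\omega$ satisfy
$$(r\omega)^4-(b^2+c^2)(r\omega)^2+(\kappa+2)b^2c^2=0 .$$
When $b/c+c/b>2\sqrt{\kappa+2}$ the equilibrium is elliptic. Its frequency ratio is a nonconstant analytic function of $b/c$, so it is Diophantine for almost all such $(b,c)$. Now apply Rüssmann's theorem, and then Fubini's. ∎

## 11. Symmetric Spaces

**Proof of Corollary 2:** If some sectional curvature is positive, the universal cover has a factor of compact type. So there is a totally geodesic isometric immersion of a round $2$-sphere [7, Chapter VII, §11]. It carries the oscillatory extremals of Corollary 1 into $M$.

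Conversely, in any $M$ put $r=\|X\|$ and $j=\langle X,x'\rangle$. By (1), $a=U(r)-\langle\nabla_tX,x'\rangle$ is constant, and $j'=(\kappa+2)U(r)-a$. If the curvature is nonpositive, then
$$(r^2)''=2\|\nabla_tX\|^2-2\langle R(X,x')x',X\rangle\ge0 .$$
So $r$ is eventually monotonic. Then $j'$, and hence $j$, eventually stops changing sign. So the speed is eventually monotonic. ∎

## 12. Conclusion

For every $1<p\le\infty$, an extremal in a sphere or in $SO(3)$ approaches a closed geodesic in one of two precisely described ways, or has bounded speed, or oscillates. At nonpositive energy only hyperbolic motion is possible. Above the critical energy all behaviours occur, with excursions of freely chosen lengths and infinitely many symmetric solutions. In $S^2$ this holds without exception.

Three questions remain open. We do not know whether $\mathcal E$ is ever nonempty when $b\ne c$, whether Theorem 2 holds for $0<a\le a_*$, or whether oscillatory extremals have measure zero.
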